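\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[top=1in, bottom=1in, left=0.9in, right=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
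\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\TT}{\operatorname{T}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Extremal bigraded local cohomology tables and stable polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the bigraded coordinate ring of $\PP^a\times\PP^b$ over a field. We prove that every strictly stable rational polynomial of bidegree $(a,b)$ is, up to a multiple, the Hilbert polynomial of a vector bundle with natural cohomology. Conversely, a polynomial is stable if all its dilations occur in this way. For $a=b=1$, the existence statement is the one conjectured by Eisenbud and Schreyer. We use these bundles to describe the extremal rays and the inequalities of a family of faces of the cone of bigraded local cohomology tables.
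\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field. Boij--S\"oderberg theory describes the cone of Betti tables of graded modules over a standard graded polynomial ring, and the cone of cohomology tables of vector bundles on projective space \cite{BS,EFW,ES09}. A sheaf has \emph{natural cohomology} if each of its twists has at most one nonzero cohomology group. The second cone is governed by the following theorem of Eisenbud and Schreyer.

\begin{theorem}[\cite{ES09}]\label{ES}
Given integers $z_1>\cdots>z_n$, there is a vector bundle on $\PP^n$ with natural cohomology whose Hilbert polynomial is a positive multiple of $\prod_i(t-z_i)$. Its twist by $t$ has cohomology only in degree $\#\{i\mid z_i>t\}$. The cohomology table of any vector bundle on $\PP^n$ is a finite positive rational combination of the tables of these \emph{supernatural} bundles.
\end{theorem}

Erman asked for a similar theory for local cohomology tables. De Stefani and Smirnov found the extremal rays and the facets of that cone for modules of dimension at most two \cite{DSS}. Larger classes of modules were treated by Caviglia and De Stefani \cite{CDS} and by Meng \cite{Meng}.

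Much less is known for finer gradings. The pairing between Betti tables and cohomology tables extends to toric varieties \cite{EE}, but to use it one needs multigraded replacements for supernatural bundles. Eisenbud and Schreyer proposed such replacements on $\PP^1\times\PP^1$. They conjectured in \cite{ES11} that, for rational numbers $\alpha,\beta$ and $\gamma>0$, some multiple of
\begin{equation}\label{hyperbola}
(x-\alpha)(y-\beta)-\gamma
\end{equation}
is the Hilbert polynomial of a bundle with natural cohomology. This conjecture is the subject of Solis's article \cite{Solis}; see also the Brill--Noether theorems of Coskun and Huizenga for Hirzebruch surfaces \cite{CH}. We claim no novelty on $\PP^1\times\PP^1$. For larger products we are not aware of an earlier general existence theorem, or of a conjecture as to which polynomials should occur.

In this article we show that, on $\PP^a\times\PP^b$, the relevant condition is stability. Let $R=k[s_0,\ldots,s_a,t_0,\ldots,t_b]$ be the bigraded coordinate ring, and let $\bb$ be its irrelevant ideal. Call $P\in\RR[x,y]$ \emph{monic} if it has degree $a$ in $x$, degree $b$ in $y$, and the coefficient of $x^ay^b$ is one. It is \emph{stable} if $P(x,y)\ne0$ whenever $x$ and $y$ both lie in the open upper half-plane. It is \emph{strictly stable} if, in addition, its real zero locus meets every horizontal and vertical line of $\RR\PP^1\times\RR\PP^1$ transversally. The polynomial \eqref{hyperbola} is strictly stable exactly when $\gamma>0$. We write $\iota_P(x,y)$ for the number of positive roots of $s\mapsto P(x+s,y+s)$, counted with multiplicity, and we set $P^{(m)}(x,y)=m^{a+b}P(x/m,y/m)$.

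\begin{theoremx}(see Theorem \ref{THM existence} and Proposition \ref{converse})\label{THM A}
Let $k$ be any field, let $a,b\geq1$, and let $P\in\QQ[x,y]$ be monic.
\begin{enumerate}
\item If $P$ is strictly stable, then there are a vector bundle $\cE$ on $\PP^a\times\PP^b$ and a rational number $c>0$ such that, for all $i$ and all $(x,y)\in\ZZ^2$,
\[
\dim_k\HH^i(\cE(x,y))=\begin{cases}c\,|P(x,y)|&\text{if } i=\iota_P(x,y),\\ 0&\text{otherwise.}\end{cases}
\]
\item If, for infinitely many positive integers $m$, a positive multiple of $P^{(m)}$ is the Hilbert polynomial of a vector bundle with natural cohomology, then $P$ is stable.
\end{enumerate}
\end{theoremx}

Strictly stable polynomials are dense among stable ones. Thus the monic stable polynomials are precisely the limits of those that are realized by bundles with natural cohomology at every scale.

The bundles of Theorem \ref{THM A} give modules $\Gamma_*(\cE)$, whose local cohomology tables with support in $\bb$ are multiples of an explicit table $\TT(P)$. This table is extremal whenever $P$ is determined by its zeros in $\ZZ^2$, just as a supernatural table is determined by its roots. Our second result describes the faces that such tables span. We say that $Q$ \emph{agrees with $P$ at $v$} if $Q(v)$ is a non-negative multiple of $P(v)$.

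\begin{theoremx}(see Theorem \ref{THM faces})\label{THM B}
Let $P\in\QQ[x,y]$ be monic and strictly stable, and let $m\gg0$. The smallest face of the cone of bigraded local cohomology tables that contains $\TT(P^{(m)})$ consists of the tables $\TT(Q)$, where $Q$ is a rational polynomial of bidegree at most $(a,b)$ that agrees with $P^{(m)}$ at every point of $\ZZ^2$. This face is polyhedral. In particular, each of its points is a finite positive rational combination of extremal tables.
\end{theoremx}

The proof of Theorem \ref{THM A} starts from the theorem of Helton and Vinnikov \cite{HV}, which writes $P$ as the determinant of a real symmetric matrix of linear polynomials. If the matrix is rational, it defines a line bundle on a power of an elliptic curve, whose cohomology is given by Mumford's index theorem. We push such line bundles forward to $\PP^a\times\PP^b$, as is done in \cite{ES09} with line bundles on products of projective spaces. In general the matrix is irrational, and approximating it destroys the integer zeros of $P$, which are what make the table extremal. We recover $P$ exactly by taking the kernel of a general map between sums of nearby line bundles. To prove that this map has maximal rank on cohomology we use semistability of Kronecker modules, a method applied to kernel bundles on $\PP^n$ in \cite{CHS}.

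We do not describe the whole bigraded cone, which is not spanned by natural tables (Example \ref{not spanning}). We also leave open whether ``strictly'' can be removed from Theorem \ref{THM A}(1). For products of sufficiently many projective spaces, stability alone is not enough (Example \ref{Vamos}).

\section{Notation and background}

Fix $a,b\geq1$, and set $n=a+b$ and $\PP=\PP^a\times\PP^b$. We grade $R$ by $\deg(s_i)=(1,0)$ and $\deg(t_j)=(0,1)$, and we let $\bb=(s_0,\ldots,s_a)\cap(t_0,\ldots,t_b)$. All $R$-modules are finitely generated and bigraded. For $v\in\ZZ^2$ we put $h^i(M)_v=\dim_k\HH^i_\bb(M)_v$. These numbers form the \emph{local cohomology table} $[\HH^\bullet_\bb(M)]$, and we let $C$ be the cone of finite non-negative rational combinations of such tables.

Write $\Gamma_*(\cF)=\bigoplus_v\HH^0(\cF(v))$. We have $\HH^{i+1}_\bb(M)_v\cong\HH^i(\widetilde M(v))$ for $i\geq1$, and an exact sequence
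\[
0\to\HH^0_\bb(M)\to M\to\Gamma_*(\widetilde M)\to\HH^1_\bb(M)\to0.
\]
A vector bundle $\cE$ embeds in a sum of line bundles, so $\Gamma_*(\cE)$ is finitely generated. We call $M$, or its table, \emph{natural} if $M=\Gamma_*(\widetilde M)$ and $\widetilde M$ has natural cohomology.

\begin{question}
Which polynomials are, up to a multiple, Hilbert polynomials of natural modules? Which faces of $C$ do their tables span?
\end{question}

\begin{lemma}\label{linear}
If $\sum_jr_j[\HH^\bullet_\bb(M_j)]=0$ with $r_j\in\QQ$, then $\sum_jr_j\dim_k\HH^i(\widetilde M_j(v))=0$ for all $i\geq0$ and all $v$.
\end{lemma}
\begin{proof}
We have $\dim_kM_v-\chi(\widetilde M(v))=\sum_i(-1)^ih^i(M)_v$. Since $(M_j)_v=0$ for $v\ll0$, the polynomial $\sum_jr_j\chi(\widetilde M_j(v))$ vanishes for $v\ll0$, hence identically. The claim is clear for $i\geq1$, and it follows for $i=0$.
\end{proof}

\begin{remark}\label{field}
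A bundle over $\ov k$ is defined over a finite extension $k'$ of $k$, and restricting scalars multiplies its cohomology table by $[k':k]$. Extending scalars does not change tables. We therefore assume from now on that $k$ is algebraically closed. We let $p$ be its characteristic if this is positive, and $p=1$ otherwise.
\end{remark}

\begin{notation}
Let $\VV$ be the space of real polynomials of degree at most $a$ in $x$ and at most $b$ in $y$, and let $\Pi\subseteq\VV$ be the affine space of monic ones. We view elements of $\VV$ as forms of bidegree $(a,b)$ on $\ov\RR\times\ov\RR$, where $\ov\RR=\RR\cup\{\infty\}=\RR\PP^1$. Thus $Q(x,\infty)$ is the coefficient of $y^b$, and $Q(\infty,y)$ is the coefficient of $x^a$. A stable $P\in\Pi$ is strictly stable if and only if, for every $c\in\ov\RR$, the forms $P(c,-)$ and $P(-,c)$ are nonzero and have $b$ and $a$ distinct roots in $\ov\RR$, respectively. We write $\UH$ for the open upper half-plane.
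\end{notation}

\begin{remark}\label{bounded}
Let $Q\in\Pi$. The finite roots of the nonzero polynomials $Q(x,-)$, for $x\in\ZZ$, form a bounded set. Indeed, $x^{-a}Q(x,-)$ tends to the monic polynomial $Q(\infty,-)$ as $|x|\to\infty$. The same holds with the variables exchanged.
\end{remark}

If $P\in\Pi$ is stable, then $s\mapsto P(x+s,y+s)$ is monic of degree $n$ with real roots. Hence $P(v)$ is either zero or has sign $(-1)^{\iota_P(v)}$.

\begin{definition}
Let $P$ be a positive multiple of a stable element of $\Pi$. The table $\TT(P)$ has entry $|P(v)|$ in position $(i+1,v)$ if $i=\iota_P(v)\geq1$, and zeros elsewhere. We also set $\TT(0)=0$.
\end{definition}

We will use two results from outside commutative algebra. The first is the Lax conjecture.

\begin{theorem}[\cite{HV,LPR}]\label{Lax}
Let $h\in\RR[x,y,w]$ be a form of degree $n$, and let $e\in\RR^3$ satisfy $h(e)=1$. Assume that $s\mapsto h(v+se)$ has only real roots for every $v\in\RR^3$. Then $h=\det(xA_1+yA_2+wA_3)$ for some real symmetric $n\times n$ matrices with $e_1A_1+e_2A_2+e_3A_3=I$.
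\end{theorem}

The second is a linear version of Hall's marriage theorem. If $H$ is a space of linear maps $U\to W$ and $U'\subseteq U$ is a subspace, we write $HU'$ for the span of the images of $U'$.

\begin{theorem}[see {\cite[Section 1]{IQS}} and the references there]\label{Hall}
Assume that $\dim U=\dim W<\infty$ and that $\dim HU'\geq\dim U'$ for all $U'\subseteq U$. Then, for some $e\geq1$, there is an $e\times e$ matrix with entries in $H$ that defines an isomorphism $U^e\to W^e$.
\end{theorem}

\section{Stable polynomials and symmetric matrices}

For $v=(x,y)$, let $D(v)$ be the diagonal matrix with $a$ entries $x$ followed by $b$ entries $y$. Given a real symmetric $n\times n$ matrix $A$, we denote its blocks by $A_{11},A_{12},A_{21},A_{22}$ and its operator norm by $\|A\|$, and we set
\[
P_A(v)=\det(D(v)+A)\in\Pi.
\]
The \emph{index} of a symmetric matrix is its number of negative eigenvalues. The index of $D(v)+A$ equals $\iota_{P_A}(v)$, which we abbreviate to $\iota_A(v)$. The next lemma is a well-known consequence of Theorem \ref{Lax}; compare \cite{BB}.

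\begin{lemma}\label{det}
A polynomial $P\in\Pi$ is stable if and only if $P=P_A$ for some real symmetric $A$.
\end{lemma}
\begin{proof}
For $v\in\UH^2$ the matrix $D(v)+A$ has positive definite imaginary part, so it is invertible. Conversely, if $P$ is stable, then Theorem \ref{Lax} applies to $h=w^nP(x/w,y/w)$ and $e=(1,1,0)$. We get $A_1+A_2=I$ and $\det(xA_1+yA_2)=x^ay^b$. So $A_1$ has the eigenvalues $1$ and $0$, with multiplicities $a$ and $b$. After an orthogonal change of basis, $xA_1+yA_2=D(x,y)$.
\end{proof}

\begin{lemma}\label{open}
The strictly stable polynomials form an open subset of $\Pi$, which is dense in the set of stable elements of $\Pi$.
\end{lemma}
\begin{proof}
Let $P$ be strictly stable. Since $\ov\RR$ is compact, the condition on distinct real roots holds in a ball $\cU\subseteq\Pi$ around $P$. For $(Q,y)\in\cU\times\UH$, the form $Q(-,y)$ then has no root in $\ov\RR$. Its number of roots in $\UH$ is therefore independent of $(Q,y)$, and it is zero for $Q=P$. This proves openness.

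For density, we show that $P_A$ is strictly stable for general $A$. By Hurwitz's theorem, the forms $P_A(c,-)$ and $P_A(-,c)$ are zero or have only real roots. So it suffices to check that, at each zero of $P_A$ in $\ov\RR\times\ov\RR$, both partial derivatives are nonzero. Symmetric matrices of corank at least two have codimension three, so we may assume that no $D(v)+A$ with $v\in\RR^2$ is among them. We may also assume that $A_{11}$ has simple eigenvalues, that none of its eigenvectors is killed by $A_{21}$, and likewise for $A_{22}$ and $A_{12}$.

At a finite zero with kernel vector $(w',w'')$, the gradient is a nonzero multiple of $(|w'|^2,|w''|^2)$, and our assumptions give $w'\ne0$ and $w''\ne0$. Near $y=\infty$, put $u=1/y$. Then
\[
u^bP_A=\det(I+uA_{22})\,\det\bigl(xI+A_{11}-uA_{12}(I+uA_{22})^{-1}A_{21}\bigr).
\]
At a zero with $u=0$, the gradient is a nonzero multiple of $(|w'|^2,-|A_{21}w'|^2)$, where $w'$ is an eigenvector of $A_{11}$. The line $x=\infty$ is treated in the same way.
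\end{proof}

\begin{definition}
The \emph{margin} $\mu(A)$ is the infimum of the absolute values of the eigenvalues of all the matrices $D(v)+A$ with $v\in\ZZ^2$.
\end{definition}

\begin{lemma}\label{margin}
Let $A$ and $A'$ be real symmetric matrices.
\begin{enumerate}
\item We have $|\mu(A)-\mu(A')|\leq\|A-A'\|$.
\item If $\|A-A'\|<\mu(A)$ and $v\in\ZZ^2$, then $D(v)+A'$ is invertible and has the same index as $D(v)+A$. The same holds for each of the two diagonal blocks.
\item If $P_A$ has no zero in $(\ZZ\cup\{\infty\})^2$, then $\mu(A)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ordered eigenvalues move by at most the norm of a perturbation. This gives (1) and the first claim of (2). As $y\to\infty$ we have $y^{-b}P_A(x+s,y+s)\to\det((x+s)I+A_{11})$. So the eigenvalues of $xI+A_{11}$ are limits of eigenvalues of $D(x,y)+A$, and have absolute value at least $\mu(A)$. The same holds for the other block, and (2) follows.

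If $\mu(A)=0$, there are $v_j\in\ZZ^2$ and real numbers $s_j\to0$ with $P_A(v_j+(s_j,s_j))=0$. Any limit point of the $v_j$ in the compact set $(\ZZ\cup\{\infty\})^2$ is then a zero of $P_A$.
\end{proof}

The following is the main result of this section. It expresses $P$ exactly through rational matrices of positive margin, even when $P$ has many integer zeros.

\begin{proposition}\label{numerical}
Let $P\in\Pi$ be strictly stable, with rational coefficients. There exist a positive integer $\tau$, a real number $\eta>0$, rational symmetric matrices $A_1,\ldots,A_r$, and a nonempty open set $\cU$ of symmetric matrices, such that every rational $A_0\in\cU$ has the following properties.
\begin{enumerate}
\item $P=(1+\tau)P_{A_0}-\tau\sum_{j=1}^r\lambda_jP_{A_j}$ for some $\lambda_j\in\QQ_{\geq0}$ with sum one.
\item For $j\geq1$, the matrix $A_j-A_0-\eta I$ is positive definite, and $n\|A_j-A_0\|<\mu(A_0)$.
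\item $\iota_P(v)-\iota_{A_0}(v)\in\{0,1\}$ for all $v\in\ZZ^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first move the zeros of $P$ off the lattice. Let $\partial=\partial_x+\partial_y$, and consider
\[
Q=(1-\varepsilon\partial)^{-1}P=\sum_{j\geq0}\varepsilon^j\partial^jP\in\Pi.
\]
The value of $Q$ at a point of $(\ZZ\cup\{\infty\})^2$ is a nonzero polynomial in $\varepsilon$. Its leading coefficient is $n!$, $a!$, $b!$ or $1$, according to which coordinates are infinite. Avoiding countably many values and using Lemma \ref{open}, we fix a small real $\varepsilon>0$ such that $Q$ is strictly stable and has no zero in $(\ZZ\cup\{\infty\})^2$.

Let $v=(x,y)$ and $f(s)=Q(x+s,y+s)$, so that $P(x+s,y+s)=f(s)-\varepsilon f'(s)$. Apply Rolle's theorem to $e^{-s/\varepsilon}f(s)$, which tends to zero at $+\infty$. The roots $\rho_1\leq\cdots\leq\rho_n$ of $f$ and the roots $\rho'_i$ of $f-\varepsilon f'$ then satisfy $\rho_1\leq\rho_1'\leq\rho_2\leq\cdots\leq\rho_n\leq\rho'_n$. Hence
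\begin{equation}\label{interlace}
\iota_P(v)-\iota_Q(v)\in\{0,1\}.
\end{equation}

Next we replace the derivative by a difference. For a positive integer $\tau$, let $\delta=\varepsilon/\tau$, and let $\Theta$ be the unipotent operator $F(x,y)\mapsto F(x+\delta,y+\delta)$ on $\VV$. As $\tau\to\infty$, the polynomials $Q_\tau=(1-\tau(\Theta-1))^{-1}P\in\Pi$ tend to $Q$. For large $\tau$ they are stable, so $Q_\tau=P_{B_\tau}$ by Lemma \ref{det}. The norm of $B_\tau$ is the largest absolute value of a root of $Q_\tau(s,s)$, so it is bounded. Thus a subsequence of the $B_\tau$ converges to a matrix $B_\infty$ with $P_{B_\infty}=Q$. By Lemma \ref{margin}(3), $\mu_\infty=\mu(B_\infty)$ is positive. Fix $\tau$ such that $B=B_\tau$ satisfies $\|B-B_\infty\|<\mu_\infty/2$ and $4n\delta<\mu_\infty$. Then $\mu(B)>2n\delta$, and
\begin{equation}\label{difference}
P=(1+\tau)P_B-\tau P_{B+\delta I}.
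\end{equation}

Finally we pass to rational matrices. The rank one matrices $uu^T$, with $u=e_i$ or $u=e_i+e_j$ for $i<j$, form a basis of the symmetric matrices. The map $A\mapsto P_A$ is affine in each of the corresponding coordinates separately. In these coordinates, choose a box of diameter less than $\delta/2$, with rational vertices $A_1,\ldots,A_r$, that contains $B+\delta I$ in its interior. By multilinear interpolation, every $P_A$ is an affine combination of the $P_{A_j}$, and for $A=B+\delta I$ all the weights are positive. The polynomials $P_A$ with $A$ diagonal already span $\Pi$ affinely. Therefore $P_{B+\delta I}$ lies in the interior, relative to $\Pi$, of the convex hull of the $P_{A_j}$.

By \eqref{difference}, the polynomial $\tau^{-1}((1+\tau)P_{A_0}-P)$ lies in this convex hull for all $A_0$ in a small open ball $\cU$ around $B$. If $A_0$ is rational, it is a rational convex combination of the $P_{A_j}$. This is (1). We may take the radius of $\cU$ to be less than $\delta/4$. Then $\|A_j-A_0-\delta I\|<3\delta/4$ and $\mu(A_0)>2n\delta-\delta/4>7n\delta/4$, which gives (2) with $\eta=\delta/4$. Since $\|A_0-B_\infty\|<\mu_\infty$, we have $\iota_{A_0}=\iota_Q$ on $\ZZ^2$, and (3) follows from \eqref{interlace}.
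\end{proof}

\section{Existence of natural bigraded local cohomology tables}

Let $(Y,o)$ be an elliptic curve over $k$, and let $Z=Y^n$. A vector $u\in\ZZ^n$ defines a homomorphism $u\colon Z\to Y$. Write an integer symmetric matrix as $A=\sum_uc_uuu^T$ in the basis used above, and set $L_A=\bigotimes_uu^*\OO_Y(c_uo)$. We say that a line bundle has \emph{class} $A$ if it differs from $L_A$ by an element of $\Pic^0(Z)$. For a line bundle $L$ on an abelian variety, let $\phi_L(z)=t_z^*L\otimes L^{-1}$, where $t_z$ is the translation by $z$, and let $K(L)=\ker\phi_L$.

Identify $Z$ with its dual by means of $L_I$. If $L$ has class $A$, then $\phi_L$ is the endomorphism $A$. We recall the following facts from \cite[Sections 16 and 23]{Mumford} and \cite[Section 1]{Mumford66}.
\begin{enumerate}
\item[(A1)] We have $\chi(L)=\det A$, and $L$ is ample if and only if $A$ is positive definite.
\item[(A2)] If $A$ is invertible, then $\HH^i(L)\ne0$ exactly when $i$ is the index of $A$.
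\item[(A3)] If moreover $\det A$ is prime to $p$, then $K(L)$ is finite and reduced, and the theta group of $L$ acts irreducibly on this cohomology group. Here the theta group consists of the pairs formed by $z\in K(L)$ and an isomorphism $t_z^*L\cong L$.
\end{enumerate}
Statement (A3) holds because the unique irreducible representation of weight one of the theta group has dimension $|\chi(L)|$. We also note that a product $L'\otimes L''$ of two ample line bundles on $Z$ is globally generated. Indeed, for general $\beta\in\Pic^0(Z)$, the bundles $L'\otimes\beta$ and $L''\otimes\beta^{-1}$ are general translates of $L'$ and $L''$, so both have a section that does not vanish at a given point.

\begin{lemma}\label{max rank}
Let $X$ be one of the subvarieties $Z$, $Y^a\times\{0\}$, $\{0\}\times Y^b$ of $Z$. Let $L,D_1,\ldots,D_r$ be line bundles on $Z$, each having an integer symmetric matrix as its class, and let $G\subseteq\Pic^0(Z)$ be a finite subgroup. Assume that:
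\begin{enumerate}
\item $D_j\otimes\alpha$ is globally generated for all $j$ and all $\alpha\in G$;
\item for all $j$ and $-n\leq e\leq1$, the class of $(L\otimes D_j^e)|_X$ is invertible, of the same index $i$;
\item $\chi(L|_X)$ is prime to $p$, and $\phi_{D_j}(K(L|_X))\subseteq G$ for all $j$.
\end{enumerate}
Let $\cD=\bigoplus_{j=1}^r\bigoplus_{\alpha\in G}(D_j\otimes\alpha)^{\oplus m_j}$ be nonzero, and let $m_0\geq1$. If $d$ is sufficiently divisible, a general map $\OO_Z^{\oplus m_0d}\to\cD^{\oplus d}$ induces a map of maximal rank
\[
\HH^i(X,L)^{m_0d}\to\HH^i(X,L\otimes\cD)^d.
\]
\end{lemma}
\begin{proof}
Let $U=\HH^i(X,L)$ and $W=\HH^i(X,L\otimes\cD)$, with dimensions $u$ and $w$. The space $H=\HH^0(Z,\cD)$ maps $U$ to $W$ by multiplication. For a subspace $U'\subseteq U$ we have
\[
\dim HU'=\sum_jm_j\sum_{\alpha\in G}\dim\bigl(\HH^0(Z,D_j\otimes\alpha)\,U'\bigr).
\]

We first check that $HU=W$. Let $D=D_j\otimes\alpha$. The Koszul complex on $n+1$ sections of $D$ without common zeros gives an exact sequence on $X$:
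\[
0\to L\otimes D^{-n}\to\cdots\to L^{\oplus(n+1)}\to L\otimes D\to0.
\]
By (2), all its terms have cohomology only in degree $i$. So it remains exact after applying $\HH^i$, and the last map is then surjective.

Next we claim that
\begin{equation}\label{semistable}
u\dim HU'\geq w\dim U'\qquad\text{for all }U'\subseteq U.
\end{equation}
Let $g$ be an element of the theta group of $L|_X$ lying over $z$. Translation by $z$ preserves $X$ and carries $D_j\otimes\alpha$ to $D_j\otimes\alpha\otimes\phi_{D_j}(z)$. By (3) it permutes the summands of $\cD$, so $\dim H(gU')=\dim HU'$. The function $\sigma(U')=w\dim U'-u\dim HU'$ is therefore invariant under the theta group. It also satisfies
\[
\sigma(U'+U'')+\sigma(U'\cap U'')\geq\sigma(U')+\sigma(U'').
\]
Hence there is a unique largest subspace at which $\sigma$ is maximal. It is invariant, so it is $0$ or $U$ by (A3). As $\sigma(0)=\sigma(U)=0$, the claim follows.

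Now let the $u\times w$ matrices with entries in $H$ act from $U^w$ to $W^u$. Given a subspace $S\subseteq U^w$, let $U'\subseteq U$ be spanned by the components of its elements. The images of $S$ span $(HU')^u$, whose dimension is at least $w\dim U'\geq\dim S$ by \eqref{semistable}. Theorem \ref{Hall} gives an isomorphism $U^{we}\to W^{ue}$ with entries in $H$, for some $e\geq1$.

If $m_0u\geq w$, we add zero columns to get a surjection with $d=ue$. If $m_0u\leq w$, we take $m_0$ copies of the isomorphism and add zero rows, to get an injection with $d=we$. Direct sums handle all multiples of $d$, and having maximal rank is an open condition.
\end{proof}

The integer $d$ in Lemma \ref{max rank} depends on $L$, so the lemma controls only finitely many twists at a time. The next lemma will take care of the others. We say that a map of sheaves has \emph{maximal rank in a twist} if it induces maps of maximal rank on all cohomology groups of that twist.

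\begin{lemma}\label{propagate}
Let $\psi\colon\cW_0\to\cW_1$ be a map of vector bundles on $\PP^b$, and let $\ell>b$ be an integer. Assume that both bundles have only $\HH^0$ in twists $y\geq\ell-b$, and only $\HH^b$ in twists $y\leq b-\ell$. Assume also one of the following.
\begin{enumerate}
\item The ranks are equal, and $\psi$ is injective.
\item The ranks differ, the polynomial $\chi(\cW_0(y))-\chi(\cW_1(y))$ has no real root with $|y|\geq\ell$, and $\psi$ has maximal rank in the twists $\pm\ell$.
\end{enumerate}
Then $\psi$ has maximal rank in all twists $y$ with $|y|\geq\ell$.
\end{lemma}
\begin{proof}
In case (1) the cokernel has dimension less than $b$. So $\psi$ is injective on $\HH^0$ and surjective on $\HH^b$ in every twist.

In case (2), suppose that $\rk\cW_0>\rk\cW_1$. The assumption on the roots gives $h^0(\cW_0(\ell))>h^0(\cW_1(\ell))$, so $\psi$ is surjective on $\HH^0$ in the twist $\ell$. The bundle $\cW_1$ is $\ell$-regular. Hence $\psi$ is surjective on $\HH^0$ in all twists $y\geq\ell$, and is a surjection of sheaves. It is then surjective on $\HH^b$ in every twist.

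If $\rk\cW_0<\rk\cW_1$, then in the same way $\psi$ is injective on $\HH^b$ in the twist $-\ell$. By Serre duality, $\psi^\vee$ is surjective on $\HH^0$ in the twist $\ell-b-1$, and $\cW_0^\vee$ is $(\ell-b-1)$-regular. Arguing as before and dualizing, we find that $\psi$ is injective on $\HH^b$ for $y\leq-\ell$, and on $\HH^0$ for all $y$.
\end{proof}

We can now prove the existence theorem.

\begin{theorem}\label{THM existence}
Let $P\in\Pi$ be strictly stable, with rational coefficients. There exist a vector bundle $\cE$ on $\PP$ and a rational number $c>0$ such that, for every $v\in\ZZ^2$, the cohomology of $\cE(v)$ is concentrated in degree $\iota_P(v)$, where it has dimension $c\,|P(v)|$. In particular, $[\HH^\bullet_\bb(\Gamma_*(\cE))]=c\TT(P)$.
\end{theorem}
\begin{proof}
{\bf Step 1: the cover.} Take $\tau$, $\eta$, $A_1,\ldots,A_r$ and $\cU$ from Proposition \ref{numerical}. Let $N$ be a large integer, divisible by $p$ and by the denominators of the entries of the $A_j$, and set $q=2N^2$. For $N$ large we have $q\eta\geq1$, and there is $A_0\in\cU$ such that $qA_0$ is integral and congruent to $I$ modulo $p$. Indeed, such matrices form a grid of mesh $p/q$. Let $\lambda_j$ be as in Proposition \ref{numerical}(1), and write $i(v)=\iota_{A_0}(v)$.

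Compose the multiplication by $N$ on $Y$ with a double cover $Y\to\PP^1$, in each factor of $Z$. Follow this by the maps $(\PP^1)^a\to\PP^a$ and $(\PP^1)^b\to\PP^b$ given by multiplication of binary forms. We obtain a finite flat map $\pi\colon Z\to\PP$, and $\pi^*\OO(v)$ has class $qD(v)$. Put
\[
L(v)=L_{qA_0}\otimes\pi^*\OO(v),\qquad D_j=L_{q(A_j-A_0)}.
\]
The matrix $q(A_j-A_0)-I$ is positive definite. So every $D_j\otimes\alpha$ with $\alpha\in\Pic^0(Z)$ is a product of two ample line bundles, and is globally generated. By Proposition \ref{numerical}(2) and Lemma \ref{margin}(2), condition (2) of Lemma \ref{max rank} holds for every $L(v)$ and each of the three choices of $X$. The class of $L(v)|_X$ is congruent to the identity modulo $p$, so $\chi(L(v)|_X)$ is prime to $p$.

{\bf Step 2: the map.} By Remark \ref{bounded}, there is an integer $\ell$ such that $\ell-n$ is positive and exceeds the absolute values of all finite roots of
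\[
P(c,-),\quad P(-,c),\quad P_{A_0}(c,-),\quad P_{A_0}(-,c)\qquad(c\in\ZZ\cup\{\infty\}).
\]
None of these polynomials is zero, because $P$ is strictly stable and $\mu(A_0)>0$. Consider the finitely many pairs $(X,v)$, with $X$ as in Lemma \ref{max rank} and $v\in\ZZ^2\cap[-\ell,\ell]^2$. Let $G$ be a finite subgroup of $\Pic^0(Z)$ that contains all the corresponding groups $\phi_{D_j}(K(L(v)|_X))$. Let $\nu$ be a common denominator of the $\lambda_j$, and set
\[
m_0=\nu(1+\tau)|G|,\qquad m_j=\nu\tau\lambda_j\quad(j\geq1).
\]
For a suitable $d$, Lemma \ref{max rank} provides a single map $\varphi\colon\OO_Z^{\oplus m_0d}\to\cD^{\oplus d}$ that satisfies its conclusion for all these pairs. Tensor $\varphi$ with $L_{qA_0}$ and apply $\pi_*$. This gives a map $\psi\colon\cF_0\to\cF_1$ of vector bundles on $\PP$.

By (A2), both $\cF_0(v)$ and $\cF_1(v)$ have cohomology only in degree $i(v)$, for every $v\in\ZZ^2$. By (A1) and Proposition \ref{numerical}(1),
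\begin{equation}\label{euler}
\chi(\cF_0(v))-\chi(\cF_1(v))=cP(v),\qquad c=d\nu|G|q^n.
\end{equation}
By construction, $\psi$ has maximal rank in all twists in $[-\ell,\ell]^2$.

{\bf Step 3: the remaining twists.} Fix $x\in\ZZ$. We claim that, if $\psi$ has maximal rank in the twists $(x,\pm\ell)$, then it has maximal rank in the twists $(x,y)$ for all $|y|\geq\ell$.

Let $i_x$ be the index of $xI+(A_0)_{11}$. On every fiber of $Z\to Y^b$, the bundles $L(x,0)$ and $L(x,0)\otimes\cD$ have cohomology only in degree $i_x$. Their direct images on $Y^b$ are therefore concentrated in degree $i_x$, are locally free, and commute with base change. Pushing forward along the finite flat map $Y^b\to\PP^b$, we obtain from $\varphi$ a map $\psi_x\colon\cW_0\to\cW_1$ of vector bundles on $\PP^b$, with compatible isomorphisms
\[
\HH^h(\cW_e(y))\cong\HH^{i_x+h}(\cF_e(x,y))\qquad(e=0,1).
\]
By the choice of $\ell$, the index $i(x,y)$ is constant for $y\geq\ell-b$, and also for $y\leq b-\ell$. By Serre vanishing and duality, $\cW_e$ has only $\HH^0$ in the first range and only $\HH^b$ in the second.

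By \eqref{euler}, we have $\chi(\cW_0(y))-\chi(\cW_1(y))=\pm cP(x,y)$. If $P(x,\infty)\ne0$, the ranks differ and Lemma \ref{propagate}(2) applies. If $P(x,\infty)=0$, the ranks are equal and $|x|\leq\ell$. The pair $(Y^a\times\{0\},(x,0))$ was then among those of Step 2. So the map of direct images on $Y^b$ is an isomorphism at the origin, and is therefore injective. Thus $\psi_x$ is injective, and Lemma \ref{propagate}(1) applies. This proves the claim.

The same claim holds with $x$ and $y$ exchanged. That version shows that $\psi$ has maximal rank in all twists $(x,y)$ with $|y|\leq\ell$. The original version then gives maximal rank in every twist.

{\bf Step 4: the kernel.} For $v\gg0$ we have $i(v)=0$ and $P(v)>0$, so $\psi$ is surjective on global sections. Hence $\psi$ is surjective, and $\cE=\ker\psi$ is a vector bundle with Hilbert polynomial $cP$. By maximal rank, $\cE(v)$ has no cohomology if $P(v)=0$. Otherwise it has cohomology in exactly one of the degrees $i(v)$ and $i(v)+1$, namely the one whose parity matches the sign of $P(v)$. By Proposition \ref{numerical}(3), this degree is $\iota_P(v)$.
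\end{proof}

\begin{proposition}\label{converse}
Let $P\in\Pi$. Assume that, for infinitely many positive integers $m$, a positive multiple of $P^{(m)}$ is the Hilbert polynomial of a vector bundle $\cE_m$ on $\PP$ with natural cohomology. Then $P$ is stable.
\end{proposition}
\begin{proof}
We must show that $t\mapsto P(v+tu)$ has only real roots, for all $v\in\RR^2$ and $u\in\RR_{>0}^2$. This polynomial has degree $n$, so by continuity and scaling we may assume that $u\in\ZZ_{>0}^2$. Choose $v_m\in\ZZ^2$ with $v_m/m\to v$. Push $\cE_m(v_m)$ forward along a finite map $\PP\to\PP^n$ given by sections of $\OO(u)$. The result is a vector bundle with natural cohomology, and we decompose its table by Theorem \ref{ES}.

Any two root sequences $z,z'$ in the decomposition satisfy $|z_i-z_i'|\leq2n+1$ for all $i$. Otherwise, some integer between $z_i$ and $z'_i$ belongs to neither sequence, and in that twist the two summands have nonzero cohomology in different degrees.

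Now $f_m(t)=P(v_m/m+tu)$ is a positive combination of the polynomials $\prod_i(t-z_i/m)$. At a point $\zeta\in\UH$, their arguments differ by at most $n(2n+1)/(m\operatorname{Im}\zeta)$. So $f_m(\zeta)\ne0$ when $\operatorname{Im}\zeta>n(2n+1)/m$. We conclude by letting $m\to\infty$.
\end{proof}

We end the section by showing that stability does not suffice for products of many projective spaces. The V\'amos matroid was used by Br\"and\'en \cite{Branden} to obstruct extensions of Theorem \ref{Lax}. It obstructs natural cohomology as well.

\begin{example}\label{Vamos}
Let $V=\sum_B\prod_{l\in B}x_l$, where $B$ runs over the bases of the V\'amos matroid, of rank four on eight elements. The polynomial $V$ is stable \cite{WW}, and hence so is $V^*=\sum_B\prod_{l\notin B}x_l$. Therefore
\[
P=x_1\cdots x_8\,V^*\Bigl(w-\frac1{x_1},\ldots,w-\frac1{x_8}\Bigr)=\sum_B\prod_{l\in B}x_l\prod_{l\notin B}(wx_l-1)
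\]
is stable. Its coefficient of $x_1\cdots x_8w^4$ is positive, and $P|_{w=0}=V$. We claim that no positive multiple of $P$ is the Hilbert polynomial of a bundle on $(\PP^1)^8\times\PP^4$ with natural cohomology.

Suppose otherwise. The derived direct image of such a bundle on $(\PP^1)^8$ has natural cohomology. Large twists show that it has a single cohomology sheaf $\cF$, whose Hilbert polynomial is a positive multiple of $V$. So the support $S$ of $\cF$ has dimension four. For a set $B$ of four indices, the projection $\rho_B\colon S\to(\PP^1)^B$ is surjective exactly when $B$ is a basis.

Let $B$ be a basis, and let $e$ be the largest dimension of a fiber of $\rho_B$. Twist $\cF$ by $-s\ll0$ in the four factors outside $B$. Then $\rho_{B*}$ of this twist has positive rank. Its $e$-th higher direct image is also nonzero, by base change in top degree. After a large twist in the factors of $B$, both $\HH^0$ and $\HH^e$ are nonzero. Hence $e=0$, and $\rho_B$ is finite.

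It follows that, on any four-dimensional component of $S$, four coordinates are algebraically independent if and only if they are indexed by a basis. This is impossible, because the V\'amos matroid is not algebraic over any field \cite{IM}.
\end{example}

\section{Faces of the cone of bigraded local cohomology tables}

For $P\in\Pi$, let $\Sigma(P)$ be the convex cone of all $Q\in\VV$ that agree with $P$ at every point of $\ZZ^2$. In other words, $Q(v)P(v)\geq0$ for all $v\in\ZZ^2$, and $Q(v)=0$ whenever $P(v)=0$.

\begin{proposition}\label{summands}
Let $P\in\Pi$ be strictly stable, with rational coefficients, and suppose that $\TT(P)=\sum_jr_j[\HH^\bullet_\bb(M_j)]$ with $r_j\in\QQ_{>0}$. Then each $M_j$ is natural, its Hilbert polynomial lies in $\Sigma(P)$, and $\widetilde M_j(v)$ has cohomology only in degree $\iota_P(v)$. In particular, if every element of $\VV$ that vanishes at the zeros of $P$ in $\ZZ^2$ is a multiple of $P$, then $\TT(P)$ spans an extremal ray of $C$.
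\end{proposition}
\begin{proof}
All entries are non-negative, so $\HH^0_\bb(M_j)=\HH^1_\bb(M_j)=0$. By Lemma \ref{linear}, a positive combination of the cohomology tables of the sheaves $\widetilde M_j$ is the table of the bundle $\cE$ of Theorem \ref{THM existence}. So $\HH^i(\widetilde M_j(v))=0$ unless $i=\iota_P(v)$ and $P(v)\ne0$. This proves the first assertion, and shows that the table of $M_j$ is determined linearly by its Hilbert polynomial. The second assertion follows.
\end{proof}

\begin{example}
Let $a=b=2$ and $P=(x^2-6)(y^2-6)-5xy$. The map $x\mapsto x-6/x$ preserves $\UH$, and a product of two elements of $\UH$ is never equal to $5$. So $P$ is stable. The discriminant of $P(c,-)$ is $25c^2+24(c^2-6)^2$. It has no zero in $\ov\RR$, and it is not the square of a complex polynomial. By symmetry, $P$ is strictly stable and irreducible. It vanishes at the sixteen points $\pm(x,y)$ and $\pm(y,x)$ with $x\in\{6,-1\}$ and $y\in\{3,-2\}$. Two curves of bidegree $(2,2)$ without a common component meet in at most eight points. Hence $\TT(P)$ spans an extremal ray of the cone for $\PP^2\times\PP^2$.
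\end{example}

The cone $\Sigma(P)$ is defined by infinitely many conditions. The following lemma reduces them to finitely many.

\begin{lemma}\label{one row}
Let $f\ne0$ and $g$ be real polynomials in one variable of degree at most $b$. Assume that $f$ has $b$ distinct roots in $\ov\RR$, that its finite roots are more than $2$ apart, and that they have absolute value less than $\ell-1$, where $\ell$ is a positive integer. Then $g$ agrees with $f$ on $\ZZ$ if and only if $\deg g\leq\deg f$ and $g$ agrees with $f$ on $\ZZ\cap[-\ell,\ell]$.
\end{lemma}
\begin{proof}
We have $\deg f\geq b-1$. If $\deg g>\deg f$, then $fg$ has odd degree and is negative at some integer. So the conditions are necessary. Conversely, they force $g$ to have a root in each of the disjoint intervals $[\lfloor z\rfloor,\lceil z\rceil]$, where $z$ runs over the finite roots of $f$. If $g\ne0$, these are all its roots, and they are simple. Then $g/f$ has constant sign outside the intervals, and evaluating at $\ell$ shows that this sign is positive.
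\end{proof}

\begin{theorem}\label{THM faces}
Let $P\in\Pi$ be strictly stable, with rational coefficients. For all integers $m\gg0$ the following hold.
\begin{enumerate}
\item $\Sigma(P^{(m)})$ is a pointed rational polyhedral cone, and $P^{(m)}$ lies in its relative interior.
\item The map $Q\mapsto\TT(Q)$ is a linear bijection from the rational points of $\Sigma(P^{(m)})$ onto the smallest face of $C$ containing $\TT(P^{(m)})$.
\item Every table in this face is a finite positive rational combination of tables $\TT(Q)$ that span extremal rays of $C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\Sigma=\Sigma(P^{(m)})$. We first show that, for $m\gg0$, every nonzero element of $\Sigma$ is a positive multiple of a strictly stable element of $\Pi$. Take nonzero $Q_m\in\Sigma(P^{(m)})$ along a sequence $m\to\infty$. Rescale $Q_m(mx,my)$ by a positive constant so that it has norm one in $\VV$, and let $Q$ be a limit point. Then $QP\geq0$ on $\RR^2$. For all but finitely many real $x$, the polynomial $P(x,-)$ changes sign $b$ times, so $Q(x,-)$ is proportional to it. Thus $Q/P$ does not depend on $y$. By symmetry it does not depend on $x$, so $Q$ is a positive multiple of $P$. The assertion now follows from Lemma \ref{open}, since dilations preserve strict stability. In particular, $\Sigma$ is pointed.

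By compactness of $\ov\RR$, the distances between the finite roots of $P(c,-)$, and between those of $P(-,c)$, are bounded below independently of $c$. For $m\gg0$, the corresponding distances for $P^{(m)}$ therefore exceed $2$. By Remark \ref{bounded}, a single $\ell$ satisfies the assumption of Lemma \ref{one row} for all the polynomials $P^{(m)}(c,-)$ and $P^{(m)}(-,c)$ with $c\in\ZZ$. Apply the lemma first on the lines $y=c$ with $|c|\leq\ell$, and then on all the lines $x=c$. We find that $Q\in\Sigma$ if and only if:
\begin{itemize}
\item $Q$ agrees with $P^{(m)}$ on $\ZZ^2\cap[-\ell,\ell]^2$;
\item $Q$ vanishes at the zeros of $P^{(m)}$ of the form $(c,\infty)$ or $(\infty,c)$ with $c\in\ZZ$.
\end{itemize}
These are finitely many rational linear equations and inequalities, and the inequalities are strict at $P^{(m)}$. This proves (1).

Let $Q\in\Sigma$ and $v\in\ZZ^2$ with $Q(v)\ne0$. The polynomials on the segment from $P^{(m)}$ to $Q$ are stable, have a positive coefficient of $x^ay^b$, and do not vanish at $v$. Hence $\iota_Q(v)=\iota_{P^{(m)}}(v)$, and $Q\mapsto\TT(Q)$ is linear on $\Sigma$. It is injective, because $\TT(Q)$ records $Q(v)$ for all $v\ll0$. By Theorem \ref{THM existence}, it sends rational points into $C$. For a rational $Q\in\Sigma$, part (1) gives $P^{(m)}-\varepsilon Q\in\Sigma$ for small rational $\varepsilon>0$. So $\TT(Q)$ lies in the smallest face containing $\TT(P^{(m)})$. Conversely, Proposition \ref{summands} shows that every element of that face has this form. This proves (2). Part (3) follows, because an extremal ray of a face of $C$ is an extremal ray of $C$.
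\end{proof}

We conclude with an example showing that natural tables do not span $C$, even for vector bundles. This is in contrast with Theorem \ref{ES}.

\begin{example}\label{not spanning}
Let $a=b=1$, and let $\pi\colon Y^2\to\PP^1\times\PP^1$ be a product of double covers. Let $L$ have class $\left(\begin{smallmatrix}0&4\\4&0\end{smallmatrix}\right)$, so that $\cE=\pi_*L$ has Hilbert polynomial $4(xy-4)$.

At an integer point $v$ of the hyperbola $xy=4$, the class of $L\otimes\pi^*\OO(v)$ has rank one, and its kernel defines an elliptic curve $K_v\subseteq Y^2$. If the line bundle is nontrivial on $K_v$, it has no cohomology. Otherwise it is pulled back from a line bundle of nonzero degree on $Y^2/K_v$, and it has nonzero cohomology. The curves $K_v$ are distinct for the four points $(2,2)$, $(1,4)$, $(4,1)$ and $(-1,-4)$. Twisting $L$ by a suitable element of $\Pic^0(Y^2)$, we may therefore assume that $\cE(2,2)$ has nonzero cohomology, and that the other three twists have none.

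Suppose that the table of $\Gamma_*(\cE)$ is a positive combination of tables of natural modules $M_j$. By Lemma \ref{linear}, the Hilbert polynomial of each $M_j$ vanishes at $(1,4)$, $(4,1)$ and $(-1,-4)$, so it is a multiple of $xy-4$. It then vanishes at $(2,2)$. As $M_j$ is natural, $\widetilde M_j(2,2)$ has no cohomology for any $j$. This contradicts the choice of $\cE$.
\end{example}

\end{document}
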